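# A short proof of Bednorz's theorem on majorizing measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bednorz proved that, for every Young function, a majorizing measure bounds the expected oscillation of every process with bounded increments, with constant 32. We give a short, self-contained proof, which also lowers the constant to $4(1+e)<15$. We sample points independently from the measure and run one recursion of Lipschitz extensions along the sample. The resulting error terms telescope.

## 1. The theorem

Let $(T,d)$ be a metric space with diameter $D$ and closed balls $B(t,\varepsilon)$, and let $m$ be a Borel probability measure on $T$. Let $\varphi:[0,\infty)\to[0,\infty)$ be a Young function, that is, increasing and convex with $\varphi(0)=0$. Its inverse $\psi=\varphi^{-1}$ is increasing and concave, with $\psi(0)=0$. Put

$$
\sigma(t)=\int_0^D\psi\Big(\frac1{m(B(t,\varepsilon))}\Big)\,d\varepsilon,\qquad
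\mathcal S=\sup_{t\in T}\sigma(t),\qquad
\bar{\mathcal S}=\int_T\sigma\,dm\le\mathcal S .
$$

The measure $m$ is *majorizing* if $\mathcal S<\infty$. We use the convention $0/0=0$.

**Theorem.** *Let $m$ be majorizing, and let $X(t)$, $t\in T$, be a separable process such that*

$$
\mathbf E\,\varphi\Big(\frac{|X(s)-X(t)|}{d(s,t)}\Big)\le1\qquad\text{for all }s,t\in T. \tag{1}
$$

*Then*

$$
\mathbf E\sup_{s,t\in T}|X(s)-X(t)|\le 2(1+e)(\mathcal S+\bar{\mathcal S})\le 15\,\mathcal S .
$$

As in [2], separability of $X$ is used only to write the left side as the supremum of $\mathbf E\max_{s,t\in F}|X(s)-X(t)|$ over finite sets $F\subset T$.

### Previous results

For Gaussian processes the bound goes back to Fernique [6]. Talagrand [11, Theorem 4.6] proved it for a large class of Young functions. Bednorz [2, Theorem 1.1] proved it for all Young functions, including $\varphi(x)=x$, with the bound $32\,\mathcal S$. To my knowledge, his is the simplest previously known proof in this generality. The later upper bound in [3, Proposition 1] is deduced from [2].

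The other short arguments that I know give less.

- The Garsia–Rodemich–Rumsey method, as developed in [1] and used in [10], has $m(B(t,\varepsilon))^{-2}$ in place of $m(B(t,\varepsilon))^{-1}$. This is harmless for exponential $\varphi$, but is a real loss for $\varphi(x)=x^p$.
- Kwapień and Rosiński [8] assume a growth condition that excludes powers.
- The information-theoretic proof of Chu and Raginsky [5, Section 8] concerns increments of exponential type.

Recent simple proofs of the Gaussian majorizing measure theorem, such as [13], concern the reverse inequality.

### What is new

The contribution is the proof in Section 2. It gives Bednorz's theorem under the same hypotheses, with 15 in place of 32. Its key step is the recursion (2): the error made at step $n$ is bounded by the increase $g_n-g_{n-1}$ of the main term. Consequently only one quantity has to be estimated, and it is estimated one point at a time. No result on majorizing measures or suprema of processes is used. Section 3 compares the proof with that of [2].

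Several ingredients are borrowed.

- Each step of (2) is McShane's Lipschitz extension formula [9].
- Inequality (3) is of the kind used in van Handel's interpolation method [12].
- Splitting an increment into a threshold and a multiple of $\varphi$ is standard; see [2].
- Working with the location of the maximum goes back to Fernique; see [3].
- Taking the first random point that falls in a ball is familiar from random partitions [4].
- Randomly shifting a geometric sequence of scales is a standard device; see [7].

## 2. The proof

We may assume $D>0$. Since $\mathcal S<\infty$, the diameter is finite and every ball of positive radius has positive measure. Hence every $\varepsilon$-separated set is countable, and $T$ is separable.

### The recursion

Given a sequence $z_0,z_1,\dots$ in $T$, define functions on $T$ by $g_0=0$ and

$$
g_n(t)=\min_{0\le i<n}\big\{g_{n-1}(z_i)+\psi(n)\,d(t,z_i)\big\},\qquad n\ge1. \tag{2}
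$$

Let $p_n(t)$ be the first $z_i$ attaining the minimum, and put $\delta_n=g_n-g_{n-1}$.

As a minimum of $\psi(n)$-Lipschitz functions, $g_n$ is $\psi(n)$-Lipschitz. Using this for $g_{n-1}$ at the points $t$ and $p_n(t)$ gives

$$
\delta_n(t)\ge\big(\psi(n)-\psi(n-1)\big)\,d(t,p_n(t))\ge0. \tag{3}
$$

So $g_n$ increases with $n$. On the other hand, (2) gives $g_n(z_i)\le g_{n-1}(z_i)$ for $i<n$. Therefore

$$
g_n(z_i)\le g_i(z_i)\quad\text{for all }n,i\ge 0,\qquad\text{with equality if }n\ge i. \tag{4}
$$

### A deterministic inequality

For an arbitrary function $f:T\to\mathbb R$, put

$$
R_n(t)=\delta_n(t)\,\varphi\Big(\frac{|f(t)-f(p_n(t))|}{d(t,p_n(t))}\Big)\ge0 .
$$

**Lemma 1.** *For all $n\ge1$ and $t\in T$,*

$$
|f(t)-f(z_0)|\le g_n(t)+R_n(t)+\sum_{j=1}^{n-1}R_j(z_j).
$$

*Proof.* For every $x\ge0$,

$$
x\le\psi(n)+\big(\psi(n)-\psi(n-1)\big)\varphi(x). \tag{5}
$$

This is trivial if $x\le\psi(n)$. Otherwise it follows from convexity, which gives

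$$
\frac{\varphi(x)-n}{x-\psi(n)}\ge\frac1{\psi(n)-\psi(n-1)}.
$$

Write $p_n(t)=z_i$ with $i<n$. By (5) and (3),

$$
|f(t)-f(z_i)|\le\psi(n)\,d(t,z_i)+R_n(t).
$$

By induction on $n$, or trivially if $i=0$,

$$
|f(z_i)-f(z_0)|\le g_i(z_i)+\sum_{j=1}^{i}R_j(z_j).
$$

Add these two inequalities, noting that $g_i(z_i)+\psi(n)d(t,z_i)=g_n(t)$ by (4) and (2). ∎

### A random sequence

Now let $z_0,z_1,\dots$ be independent with law $m$. Write $\mathbf E_z$ for expectation over this sequence, and put $G_n(t)=\mathbf E_z\,g_n(t)$. This is well defined, since $g_n(t)$ is a bounded continuous function of $(z_0,\dots,z_{n-1},t)$.

**Lemma 2.** *For all $n\ge 0$ and $t\in T$, we have $G_n(t)\le(1+e)\,\sigma(t)$.*

*Proof.* By (4) and the Lipschitz bounds for $g_j$ and $g_i$,

$$
g_j(t)-g_i(t)\le\big(\psi(i)+\psi(j)\big)\,d(t,z_i)\qquad\text{for all }i,j\ge0. \tag{6}
$$

Fix $u\in[0,1]$. For $k\ge0$ let $\varepsilon_k=De^{u-k}$, and let $N_k$ be the first index $i\ge0$ with $z_i\in B(t,\varepsilon_k)$. Then $N_0=0$, and $N_k$ is geometric with mean $1/m(B(t,\varepsilon_k))-1$.

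Sum (6) over consecutive pairs $(i,j)$ in the list $N_0,N_1,\dots,N_K,n$. Since $g_0=0$, $\psi(0)=0$ and $\varepsilon_{k-1}+\varepsilon_k=(1+e)\varepsilon_k$, we get

$$
g_n(t)\le(1+e)\sum_{k=1}^K\varepsilon_k\,\psi(N_k)+\varepsilon_K\,\psi(n).
$$

Let $K\to\infty$ and take expectations. Jensen's inequality for the concave function $\psi$ gives

$$
G_n(t)\le(1+e)\sum_{k\ge1}\varepsilon_k\,\psi\Big(\frac1{m(B(t,\varepsilon_k))}\Big). \tag{7}
$$

Finally, integrate over $u\in[0,1]$. Since $d\varepsilon_k=\varepsilon_k\,du$, the $k$th summand becomes the part of the integral $\sigma(t)$ over $[De^{-k},De^{1-k}]$. These parts add up to $\sigma(t)$. ∎

### Proof of the theorem

Fix a finite set $F\subset T$. Let $(\tau,\tau')$ be the first pair, in a fixed ordering of $F\times F$, that maximizes $|X(s)-X(t)|$. This pair does not depend on the sequence $(z_i)$.

First keep the sequence fixed. Then $p_n$ and $\delta_n$ are deterministic, so for $f=X$ assumption (1) gives $\mathbf E R_n(t)\le\delta_n(t)$. Apply Lemma 1 at $\tau$ and at $\tau'$, and bound each of $R_n(\tau)$ and $R_n(\tau')$ by $\sum_{t\in F}R_n(t)$. This yields

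$$
\mathbf E\max_{s,t\in F}|X(s)-X(t)|
\le\mathbf E\big[g_n(\tau)+g_n(\tau')\big]+2\sum_{j=1}^{n-1}\delta_j(z_j)+2\sum_{t\in F}\delta_n(t). \tag{8}
$$

Now average (8) over the sequence. The function $\delta_j$ depends only on $z_0,\dots,z_{j-1}$, so it is independent of $z_j$. Hence the middle sum telescopes:

$$
\mathbf E_z\sum_{j=1}^{n-1}\delta_j(z_j)=\sum_{j=1}^{n-1}\int_T(G_j-G_{j-1})\,dm=\int_TG_{n-1}\,dm\le(1+e)\bar{\mathcal S}. \tag{9}
$$

The first term on the right of (8) averages to $\mathbf E[G_n(\tau)+G_n(\tau')]$, which is at most $2(1+e)\mathcal S$ by Lemma 2.

The last term averages to $2\sum_{t\in F}(G_n(t)-G_{n-1}(t))$. This tends to $0$ as $n\to\infty$, because each sequence $G_n(t)$ is increasing and bounded.

Therefore

$$
\mathbf E\max_{s,t\in F}|X(s)-X(t)|\le2(1+e)(\mathcal S+\bar{\mathcal S}).
$$

Taking the supremum over $F$ proves the theorem, since $4(1+e)<15$. ∎

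## 3. Comparison with the earlier proof

The recursion has a simple meaning. Allow moves from $z_j$ to any earlier point, at a price of $\psi(j)$ per unit of distance. Then $g_n(z_n)$ is the cost of the cheapest path from $z_n$ to $z_0$, and Lemma 1 follows that path.

Cheapest paths can be chosen to form a tree, so $n$ points involve fewer than $n$ increments, rather than about $n^2$. This is why the bound contains $m(B)^{-1}$ and not $m(B)^{-2}$. Since the paths are cheapest, we can bound their cost by comparison with any convenient chain, as Lemma 2 does. We never need to know where they go.

This removes three parts of the proof in [2].

1. **The averaging operators.** That proof defines point-dependent radii $r_k(x)$, proves that they are Lipschitz, and compares them with $\sigma$ by summation by parts. It then expands a function using products of the corresponding averaging operators $S_k$. Here the only construction is (2), applied to an independent sample.

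2. **The drift estimate.** Iterated averages move away from their starting point. Controlling this is the core of [2]. It requires the inductive bound $S_l\cdots S_{k+1}r_k\le\sum_{i=k}^l2^{i-k}r_i$, followed by a double summation in which the ratio of scales must beat the factor $2^{i-k}$. Here no such estimate is needed, and all balls in Lemma 2 have the same centre.

3. **The passage from functions to processes.** The proof in [2] first establishes a Sobolev-type inequality for continuous functions. It then regularizes the process by conditioning on finite $\sigma$-fields and applies martingale convergence. Lemma 1 is a finite inequality valid for every function, so it applies directly to the paths of $X$. Even joint measurability of $X$ is unnecessary, because (8) is obtained before the sequence is randomized.

## 4. A by-product

The Sobolev-type inequality of [2] is no longer needed for the theorem, but for Young functions it follows from the same two lemmas. The constants $32/3$ and $16/3$ that lead to Bednorz's 32 both become $1+e$. We do not treat the nonconvex functions $\varphi$ that [2] also considers outside its main theorem.

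**Corollary.** *If $m$ is majorizing, there is a probability measure $\nu$ on $T\times T$ such that, for every bounded continuous $f$ and every $t\in T$,*

$$
\Big|f(t)-\int_Tf\,dm\Big|\le(1+e)\Big[\sigma(t)+\bar{\mathcal S}\int_{T\times T}\varphi\Big(\frac{|f(v)-f(w)|}{d(v,w)}\Big)\,\nu(dv,dw)\Big].
$$

*Proof.* We may assume $D>0$. Define

$$
\nu_0(A)=\mathbf E_z\sum_{j\ge1}\delta_j(z_j)\,\mathbf 1_A\big(z_j,p_j(z_j)\big).
$$

By (9), this measure has mass at most $(1+e)\bar{\mathcal S}$. Hence $\nu_0\le(1+e)\bar{\mathcal S}\,\nu$ for some probability measure $\nu$.

Fix $t$, and choose $u$ for which the series in (7) converges. Then $\sum_k\varepsilon_k\psi(N_k)$ has finite mean, so $\varepsilon_k\psi(N_k)\to0$ almost surely. Apply Lemma 1 with $n=N_k$ at the point $z_{N_k}$, and use the Lipschitz bound for $g_{N_k}$. This gives

$$
|f(z_{N_k})-f(z_0)|\le\sup_ng_n(t)+\varepsilon_k\psi(N_k)+\sum_{j\ge1}R_j(z_j),
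$$

which also holds trivially if $N_k=0$.

Let $k\to\infty$, so that $f(z_{N_k})\to f(t)$, and take $\mathbf E_z$. The left side is then at least $|f(t)-\int f\,dm|$. By Lemma 2 and monotone convergence, $\mathbf E_z\sup_ng_n(t)\le(1+e)\sigma(t)$. The last sum has expectation $\int\varphi\big(|f(v)-f(w)|/d(v,w)\big)\,\nu_0(dv,dw)$. ∎
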